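# Scheduled Local Lyapunov Exponents and Chaotic Synchronization with Logarithmically Many Impulses

Claude

*Autonomous unpublished manuscript*

## Abstract

Known criteria for the impulsive synchronization of chaos with a constant control matrix require a number of impulses proportional to the elapsed time. We show that this cost can be avoided by letting the driving system choose the impulsive instants. Minimizing the local Lyapunov exponent over these instants gives a necessary and sufficient form of the supreme local Lyapunov exponent criterion. Under controllability and observability rank conditions, we prove that $4n(n-1)$ scalar impulses with one fixed rank-one matrix annihilate the linearized error of an $n$-dimensional system. If such bursts recur, $O(\ln t)$ impulses up to time $t$ maintain local exponential synchronization. For the Lorenz system we obtain global exponential synchronization from $O(\ln t)$ samples of one variable, for every driving trajectory. With the same matrix, this order cannot be improved.

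## 1. Introduction

Two copies of a chaotic system can be made to follow the same trajectory by driving one with a signal from the other [Pecora & Carroll, 1990]. In impulsive synchronization the signal is sent at isolated instants, and the driven system runs freely between them [Amritkar & Gupte, 1993; Yang & Chua, 1997]. Every impulse costs a measurement and a transmission, so a basic question is how few impulses suffice.

Two kinds of criteria have been used. Lyapunov function estimates give guarantees for short impulsive intervals, either individually [Yang & Chua, 1997; Hayden *et al.*, 2011] or on average [Lu *et al.*, 2010]. A negative conditional Lyapunov exponent (CLE) allows longer intervals, but does not exclude desynchronized bursts [Heagy *et al.*, 1995; Ashwin *et al.*, 1996]. Between these lies the criterion of Chen *et al.* [2012], which requires the supreme local Lyapunov exponent (SLLE) of the error system to be negative over a finite window. Their argument uses the linearized error, and therefore supports a local conclusion.

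For a chaotic system with a constant control matrix, all these criteria need a positive density of impulses. Infinite average intervals appear in [Wang *et al.*, 2018], but there the sparse impulses do not produce the synchronization. Newton and dead-beat observers converge very quickly [Moraal & Grizzle, 1995; Karafyllis & Jiang, 2010; Tuna, 2010], but their receivers solve equations or use state-dependent updates. Event-triggered control can lower data rates by having the receiver extract information from the transmission times [Khojasteh *et al.*, 2016].

This paper keeps the receiver of Chen *et al.* [2012], which only adds a constant multiple of the sampled error to its state. We change the impulsive instants, allowing them to depend on the driving trajectory. No information about the driven state is sent back. Our main result is that the number of impulses up to time $t$ can be reduced from order $t$ to order $\ln t$, with exponential convergence retained.

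Two mechanisms are involved. First, two closely spaced impulses with a fixed gain act as one impulse with an adjustable gain, so timing alone can annihilate the linearized error. Second, the remaining error is quadratic, as in Newton's method, so successive pauses can grow geometrically. We have not found the first mechanism, or the resulting logarithmic bound, in earlier work.

Section 2 defines the scheduled SLLE. Section 3 proves the criterion and the annihilation theorem. Section 4 gives matching upper and lower bounds for the Lorenz system, and Section 5 concludes.

## 2. Supreme Local Lyapunov Exponents and Their Scheduled Version

Let the driving system be
$$\dot x=F(x),\qquad x\in\mathbf R^n,\quad n\ge2, \tag{1}$$
where $F$ is smooth with Jacobian $G$. We take $x(0)$ in a compact forward-invariant set $K$. The driven system is
$$\dot y=F(y)\quad(t\ne t_k),\qquad y(t_k^+)=y(t_k)-Be(t_k),\qquad e=x-y, \tag{2}$$
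with a constant matrix $B$. Solutions are left continuous, and an impulse replaces $e$ by $(I+B)e$.

A *schedule* $\mathcal T=\{t_k\}$ is a locally finite subset of $[0,\infty)$, and $N(t)$ counts its instants in $[0,t)$. A *rule* assigns a schedule to each $x(0)\in K$, independently of $y$. A rule *synchronizes locally* if there are $C,\kappa,\rho>0$ such that
$$\|e(t)\|\le Ce^{-\kappa t}\|e(0)\|\qquad\text{for } t\ge0,\ x(0)\in K,\ \|e(0)\|\le\rho. \tag{3}$$
It *synchronizes globally* if (3) holds for every $\rho$, with $C=C(\rho)$ and the same $\kappa$. Below, $C$ denotes constants that may change from line to line.

Let $H(x,\mathcal T;T)$ be the propagator over $[0,T)$ of the linearized error system
$$\dot e=G(x(t))e,\qquad e(t_k^+)=(I+B)e(t_k),\qquad x(0)=x.$$
We define the *scheduled SLLE* by
$$\lambda_m^S(T)=\sup_{x\in K}\ \inf_{\#\mathcal T\le m}\ \frac1T\ln\|H(x,\mathcal T;T)\|\ \in[-\infty,\infty). \tag{4}$$
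If $m\ge T/\tau$, the equidistant schedule with interval $\tau$ competes in the infimum. Hence (4) is at most the largest conditional SLLE of Chen *et al.* [2012].

To pass to the nonlinear error, put $\beta=\max(1,\|I+B\|)$. Let $L\ge1$ bound the first two derivatives of $F$ on a compact convex set containing the unit neighborhood of $K$.

*Proposition 1:* Suppose that $[0,T)$ contains at most $m$ impulses, and that for some $\kappa>0$
$$\|H(x(0),\mathcal T;T)\|\le\tfrac12e^{-\kappa T},\qquad \|e(0)\|\le\beta^{-3m}e^{-(2L+\kappa)T}.$$
Then $\|e(t)\|\le\beta^me^{Lt}\|e(0)\|$ on $[0,T]$, and $\|e(T)\|\le e^{-\kappa T}\|e(0)\|$.

*Proof:* Gronwall's inequality gives the first bound as long as $\|e\|\le1$. That bound is less than one, so it holds on $[0,T]$. The jumps are linear, and the nonlinear remainder in $\dot e$ has norm at most $L\|e\|^2/2$. Variation of constants gives
$$\|e(T)-He(0)\|\le\frac L2\beta^{3m}\|e(0)\|^2\int_0^Te^{L(T-s)}e^{2Ls}ds\le\frac12\beta^{3m}e^{2LT}\|e(0)\|^2.$$
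The last expression is at most $\frac12e^{-\kappa T}\|e(0)\|$. □

## 3. Scheduled SLLEs for Chaotic Impulsive Synchronization

The global part of the criterion uses two assumptions.

**(D)** There are $D\ge1$ and $\alpha>0$ such that every solution of (1) satisfies $\|x(t)\|\le De^{-\alpha t}\|x(0)\|+D$.

**(A)** For some $\tau>0$, however small, the schedule $\{0,\tau,2\tau,\dots\}$ gives the estimate in (3) for all $x(0)\in K$ and $\|y(0)\|\le2D$.

***Theorem 1:***

(a) The infimum of the densities $p$ for which a rule with $N(t)\le pt+C$ synchronizes locally equals $\inf\{m/T:\lambda_m^S(T)<0\}$.

(b) If $\limsup_{T\to\infty}\lambda_m^S(T)<0$ for some fixed $m$, then a rule with
$$N(t)\le C\ln(2+t) \tag{5}$$
synchronizes locally.

(c) If (D) and (A) also hold, then a rule satisfying (5) synchronizes globally.

***Proof:*** (a) Suppose $\lambda_m^S(T)<0$. There is $\theta<1$ such that every $x\in K$ has a schedule of at most $m$ instants with $\|H\|\le\theta$. Concatenate such schedules. Choose $j$ and $\kappa>0$ with $\theta^j\le\frac12e^{-\kappa jT}$. Applying Proposition 1 to successive groups of $j$ windows gives (3), with $N(t)\le mt/T+m$.

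Conversely, differentiating (3) at $e(0)=0$ gives $\|H\|\le Ce^{-\kappa T}$. Thus $\lambda_m^S(T)<0$ for large $T$ and $m=\lfloor pT+C\rfloor$, and $m/T\to p$.

(b) There are $\kappa>0$ and $T_0\ge1$ such that every window of length $T\ge T_0$ has a schedule of at most $m$ instants with $\|H\|\le\frac12e^{-\kappa T}$. Use consecutive windows of lengths
$$T_k=T_0q^k,\qquad q=1+\frac{\kappa}{2L+\kappa}.$$
Window $k$ starts at $\bar t_k=T_0(q^k-1)/(q-1)$, so (5) holds.

Assume $\|e(0)\|\le\delta:=\beta^{-3m}e^{-(2L+\kappa)T_0}$. Since $(2L+\kappa)T_k+\kappa T_k=(2L+\kappa)T_{k+1}$, Proposition 1 applies inductively in every window. It gives $\|e(\bar t_k)\|\le e^{-\kappa\bar t_k}\|e(0)\|$. Now $T_k=T_0+(q-1)\bar t_k$ and $L(q-1)\le\kappa/2$. Throughout window $k$, therefore,
$$\|e(t)\|\le\beta^me^{LT_0}e^{-\kappa\bar t_k/2}\|e(0)\|.$$
Since $t\le T_0+2\bar t_k$ there, (3) holds with rate $\kappa/4$.

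(c) Define a program $\Pi_k$ as follows. Apply the equidistant impulses of (A) for a fixed time, long enough to bring the error below $\delta$ from any start with $\|y\|\le2D$. Then run the first $k$ windows of (b). There are $C_1\ge1$ and $\kappa_1>0$, independent of $k$, such that during a program started at time $s$,
$$\|e(s+t)\|\le C_1e^{-\kappa_1t}\|e(s)\|\qquad\text{if }\|y(s)\|\le2D. \tag{6}$$

Let epoch $j=1,2,\dots$ consist of a pause of length $3^j$ followed by $\Pi_{2^j}$. Its starting time satisfies $s_j\ge T_0q^{2^{j-1}-1}$ for $j\ge2$. The first $j$ epochs contain at most $C2^j$ impulses, which proves (5).

Each impulse multiplies $1+\|y\|$ by at most a constant, and by (D) so does each free flight. Hence $\|y(s_j)\|\le e^{C2^j}(1+\|y(0)\|)$. Given $\rho$, assumption (D) now shows that the pause brings $y$ into $\|y\|\le2D$ for all $j\ge j_0(\rho)$. From then on (6) applies to every program.

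Up to time $s_{j_0+1}$ the states and the number of impulses are bounded, so $\|e(t)\|\le C(\rho)\|e(0)\|$. In later pauses, (6) and (D) keep both states in a fixed ball, on which $F$ has a Lipschitz constant $L'$. Consequently, in epoch $j>j_0$,
$$\|e(t)\|\le C(\rho)\,C_1^{\,j}\exp\big((L'+\kappa_1)3^{j+1}-\kappa_1t\big)\|e(0)\|.$$
Since $3^j=o(s_j)$, this gives (3) with rate $\kappa_1/2$. □

Part (b) asks a bounded number of impulses to overcome arbitrarily long periods of chaotic expansion. We now show that scalar impulses can do this.

Fix a row vector $c$ and columns $\ell,v$ with $c\ell=1$ and $cv=0$. We use the rank-one matrices
$$B_R=-(\ell+Rv)c,\qquad R>0. \tag{7}$$
Only the scalar $cx(t_k)$ is transmitted. Let $\Phi(t)$ be the derivative of the flow of (1) at $x$, and put
$$\gamma(t)=c\Phi(t),\qquad w(t)=\Phi(t)^{-1}v,\qquad w_0(t)=\Phi(t)^{-1}\ell.$$
We call $x$ *regular* if $cG(x)v>0$ and each of the families
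$$\gamma(0),\gamma'(0),\dots,\gamma^{(n-1)}(0)\qquad\text{and}\qquad w(0),w'(0),\dots,w^{(n-1)}(0)$$
is linearly independent. These are the observability and controllability rank conditions of Silverman & Meadows [1967]. They are open conditions on finitely many derivatives of $F$ at $x$.

Let $S\subset K$ be a compact set of regular points, and write $\mu(t)=cG(x(t))v$ and $E(t)=\ker\gamma(t)$. Then
$$\gamma w=0,\qquad \gamma w_0=1,\qquad \gamma'w=-\gamma w'=\mu.$$
Choose $t_*\in(0,1)$ so small that, for all $x\in S$, both rank conditions and $\mu>0$ persist on $[0,t_*]$. Since $\gamma(s)w(t)=(s-t)\mu(t)+O((s-t)^2)$, we may also require
$$\gamma(s)w(t)\ne0\qquad\text{for distinct }s,t\in[0,t_*]. \tag{8}$$
For instants $t_1<\dots<t_m$ in $(0,1)$, we have
$$H(x,\mathcal T;1)=\Phi(1)P(t_m)\cdots P(t_1),\qquad P=I-g\gamma,\qquad g=w_0+Rw.$$
The range of $P(t)$ is $E(t)$.

The next proposition shows how the spacing of a pair acts as an adjustable gain $u$.

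*Proposition 2:* With all functions evaluated at $s$, set
$$\chi=\frac{\gamma'w_0}{\mu}+\frac{\gamma''w}{2\mu^2},\qquad h=\frac1{R\mu}+\frac{u-\chi}{R^2\mu}.$$
As $R\to\infty$,
$$P(s+h)P(s)\longrightarrow X(s,u):=Y(s)+u\,w\gamma,\qquad Y:=I+\frac{w'\gamma-w\gamma'}{\mu},$$
uniformly for $x\in S$, $s\in[0,t_*]$ and bounded $u$.

*Proof:* Put $k=\gamma(s+h)g(s)$. Multiplication gives
$$P(s+h)P(s)=I-g(s+h)[\gamma(s+h)-\gamma(s)]+[g(s+h)-g(s)]\gamma(s)+(k-2)g(s+h)\gamma(s).$$
Taylor's formula gives
$$k=1+h\gamma'w_0+R\big(h\mu+\tfrac12h^2\gamma''w\big)+O(R^{-2})=2+\frac uR+O(R^{-2}).$$
Since $Rh\to1/\mu$, the three terms after $I$ converge to $-w\gamma'/\mu$, $w'\gamma/\mu$ and $uw\gamma$. □

Direct substitution shows that
$$\gamma Y=0,\qquad Yw=0,\qquad Yw'\in\operatorname{span}w. \tag{9}$$
Also, $Y\zeta-\zeta$ lies in $\operatorname{span}(w,w')$ for every $\zeta$, and in $\operatorname{span}w$ for $\zeta\in E$.

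*Proposition 3:* Let $d=n-1$, $x\in S$ and $\xi\ne0$, and let $J\subset(0,t_*)$ be an open interval. There are $s_1<\dots<s_{2d}$ in $J$ such that
$$\Gamma(u)=X(s_{2d},u_{2d})\cdots X(s_1,u_1)\xi$$
has a zero at which its derivative maps onto $E(s_{2d})$.

*Proof:* Consider the auxiliary system with free scalar inputs $z_i$,
$$\xi_i=Y(s_i)\xi_{i-1}+z_iw(s_i). \tag{10}$$
By (9), $\xi_i\in E(s_i)$ for $i\ge1$.

We first show that, starting with any $s_1\in J$, one can choose $d$ times for which the values of $\xi_d$ reachable from $\xi_0=0$ fill $E(s_d)$. Let $V_i$ be the reachable space after $i$ steps, so $\dim V_1=1$. Suppose $\dim V_i=i\le n-2$.

There is a later time $s_{i+1}\in J$ at which $w$ and $w'$ are independent modulo $V_i$. Otherwise the class of $w$ would stay on a fixed line over some subinterval. Then $w$ would lie in a subspace of dimension at most $i+1<n$, contradicting the rank condition.

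At this time, $\zeta\in V_i$ and $Y\zeta\in\operatorname{span}w$ imply $\zeta\in\operatorname{span}(w,w')$, and hence $\zeta=0$. So $V_{i+1}=YV_i+\operatorname{span}w$ has dimension $i+1$. This proves the claim.

Now take $\xi_0=\xi$. By the rank condition on $\gamma$, we can choose $s_1$ with $\gamma(s_1)\xi\ne0$. Choose two consecutive blocks of $d$ times as above. The inputs of the second block steer $\xi_{2d}$ to any point of $E(s_{2d})$. Thus
$$\mathcal A=\{z\in\mathbf R^{2d}:\xi_{2d}=0\}$$
is a nonempty affine space, on which $z_1,\dots,z_d$ may be prescribed freely.

We claim that none of the affine functions $\nu_i=\gamma(s_i)\xi_{i-1}$ vanishes identically on $\mathcal A$. For $i=1$ this follows from the choice of $s_1$. For $2\le i\le d+1$, the coefficient of $z_{i-1}$ in $\nu_i$ is $\gamma(s_i)w(s_{i-1})$, which is nonzero by (8).

For the remaining indices, observe that $\xi_i$ can take every value in $E(s_i)$ when $i\ge d$. This is true for $i=d$. For the inductive step, (8) gives $E(s_{i-1})+\operatorname{span}w(s_i)=\mathbf R^n$. Hence $Y(s_i)E(s_{i-1})=Y(s_i)\mathbf R^n$, and adding $\operatorname{span}w(s_i)$ gives all of $E(s_i)$.

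Let $i\ge d+2$. By (8), some vector $w'(s_i)-\theta w(s_i)$ belongs to $E(s_{i-1})$. Steer $\xi_{i-1}$ to this vector. By (9), we can choose $z_i$ so that $\xi_i=0$, and we set all later inputs to zero. This gives a point of $\mathcal A$ with $\nu_i=-\mu(s_i)\ne0$, and proves the claim.

Some $z\in\mathcal A$ therefore has all $\nu_i\ne0$. Put $u_i=z_i/\nu_i$. Then (10) becomes $\xi_i=X(s_i,u_i)\xi_{i-1}$, so $\Gamma(u)=0$. The Jacobian of $u\mapsto z$ is triangular with diagonal entries $\nu_i$, and $z\mapsto\xi_{2d}$ is affine and onto $E(s_{2d})$. The derivative of $\Gamma$ is thus onto. □

***Theorem 2:*** For every compact set $S\subset K$ of regular points there is $R_0$ with the following property. If $R\ge R_0$ and $B=B_R$, then every $x\in S$ has a schedule $\mathcal T\subset(0,1)$ of at most $4n(n-1)$ instants such that
$$H(x,\mathcal T;1)=0.$$

***Proof:*** Fix $J$, a point $x\in S$ and a unit vector $\xi$, and apply Proposition 3. Choose a linear map $\pi:\mathbf R^n\to\mathbf R^d$ that is injective on $E(s_{2d})$. On a small closed $d$-dimensional ball centered at the zero of $\Gamma$, the map $\pi\Gamma$ is a diffeomorphism onto its image. By Brouwer degree, every continuous map sufficiently close to $\pi\Gamma$ on that ball has a zero.

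Replace each $X(s_i,u_i)$ by the pair of impulses in Proposition 2, and replace $(x,\xi)$ by any sufficiently close $(\tilde x,\tilde\xi)$ with $\tilde x\in S$. For all large $R$, these $4d$ instants are correctly ordered and lie in $J$. The resulting map $\Gamma_R$ is continuous and uniformly close to $\Gamma$, so $\pi\Gamma_R$ has a zero.

The corresponding value of $\Gamma_R$ lies in the range of the last projection. This range is a hyperplane close to $E(s_{2d})$, so $\pi$ is still injective on it. Hence $\Gamma_R$ itself vanishes.

By compactness of $S$ and the unit sphere, there is a threshold $R_0(J)$ above which any given vector, at any $x\in S$, can be sent to zero by $4d$ impulses in $J$.

Take $n$ successive disjoint intervals $J$ and the largest of their thresholds. In each interval, send to zero a nonzero vector in the range of the product formed so far, if there is one. Each such step lowers the rank, so the product vanishes after at most $n$ steps. □

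*Corollary 1:* Suppose that the support of an ergodic invariant probability measure on $K$ contains one regular point. Fix a sufficiently large $R$ and any $\kappa>0$. For almost every $x(0)$, there is a schedule satisfying (5) that gives the estimate in (3), with $C$ and $\rho$ depending on $x(0)$.

*Proof:* Let $S$ be a small compact neighborhood of that point in $K$. By Birkhoff's theorem, almost every trajectory spends a positive limiting fraction of time in $S$. For each $q>1$, it therefore visits $S$ during $[t,qt]$ for all large $t$.

Use the windows of Theorem 1(b), with $4\kappa$ in place of $\kappa$. If $T_0$ is large, every window contains a visit at least one time unit before its end. Theorem 2 makes the propagator of that window zero, and the proof of Theorem 1(b) applies. □

## 4. Illustration on the Lorenz System

Consider
$$\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=rx_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-bx_3, \tag{11}$$
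with $\sigma,b>0$, $r>1$ and $b\ne2\sigma$. This includes the classical values $(\sigma,r,b)=(10,28,8/3)$ and the values $(30,50,3)$ of Chen *et al.* [2012].

The function $V=x_1^2+x_2^2+(x_3-r-\sigma)^2$ satisfies
$$\dot V\le-\min(2\sigma,2,b)V+b(r+\sigma)^2.$$
Hence (D) holds. Let $K$ be a sufficiently large sublevel set of $V$. Every trajectory enters $K$, and a schedule may be started at that moment.

Take $c=(1,0,0)$, $\ell=(1,0,0)^T$ and $v=(0,1,0)^T$ in (7). An impulse then acts by
$$y_1^+=x_1,\qquad y_2^+=y_2+R(x_1-y_1),\qquad y_3^+=y_3. \tag{12}$$

***Theorem 3:*** For every sufficiently large fixed $R$, there is a rule with $N(t)\le C\ln(2+t)$ under which (12) synchronizes (11) globally and exponentially, uniformly over all driving trajectories in $K$.

***Proof:*** We verify the hypotheses of Theorem 1(c).

*Regular points.* We have $cGv=\sigma$. At $t=0$,
$$\gamma=(1,0,0),\qquad \gamma'=(-\sigma,\sigma,0),\qquad \gamma''=(*,*,-\sigma x_1),$$
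$$w=(0,1,0)^T,\qquad w'=(-\sigma,1,-x_1)^T,\qquad w''=\big(-\sigma(\sigma+1),\,*,\,(\sigma-1-b)x_1\big)^T.$$
Here $w'=-Gv$ and $w''=(G^2-\dot G)v$, and the starred entries do not affect the determinants. These determinants are $-\sigma^2x_1$ and $\sigma(2\sigma-b)x_1$. Every point with $x_1\ne0$ is therefore regular.

*Trajectories that avoid the regular set.* Suppose $|x_1|<\eta$ on $[0,T-1]$. The last two equations of (11) give $|x_2|+|x_3|\le C(\eta+e^{-\min(1,b)t})$ there. Fix $\eta$ so small that, after a bounded time, such a trajectory stays in a small neighborhood of the origin. The origin is hyperbolic, so the standard estimate for passage near a saddle gives
$$\|x(t)\|\le C\big(e^{-\omega t}+e^{-\omega(T-t)}\big),\qquad 0\le t\le T, \tag{13}$$
with $C,\omega>0$ independent of the trajectory and of $T$. Apply Theorem 2 to $S=K\cap\{|x_1|\ge\eta\}$.

*Two impulses at the origin.* The matrix $G(0)$ has diagonal blocks
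$$A=\begin{pmatrix}-\sigma&\sigma\\ r&-1\end{pmatrix}\qquad\text{and}\qquad -b.$$
The first of two impulses makes $e_1=0$. If the second follows after time $h$, it leaves $e_1=0$ and multiplies the intermediate value of $e_2$ by
$$a(h)=(e^{Ah})_{22}-R\,(e^{Ah})_{12}.$$
We have $a(0)=1$ and $(e^{Ah})_{12}>0$ for $h>0$. For large $R$, therefore, $a(1)<0$ and $a$ has a zero $h_*\in(0,1)$. Two impulses with spacing $h_*$ annihilate the first block. Fix $R$ large enough for this and for Theorem 2.

*The scheduled SLLE.* If the trajectory meets $S$ during $[0,T-1]$, then 24 impulses give $H=0$. Otherwise (13) holds. Choose $\varepsilon\in(0,1/4)$ and an integer $M$ with
$$(2L+2b)\varepsilon\le b/2,\qquad (L+b+1)/M\le\omega\varepsilon.$$
Divide $[\varepsilon T,(1-\varepsilon)T]$ into $M$ pieces of length $\Delta=(1-2\varepsilon)T/M$. For large $T$, begin each piece with two impulses spaced by $h_*$.

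With $G(x(t))$ replaced by $G(0)$, the propagator of a piece is $\operatorname{diag}(0,0,e^{-b\Delta})$. By (13) and variation of constants, the true propagator differs from this by at most
$$C\Delta e^{L\Delta-\omega\varepsilon T}\le C\Delta e^{-(b+1)\Delta}\le e^{-b\Delta}$$
when $T$ is large. Including the two end intervals, we obtain
$$\|H\|\le e^{2L\varepsilon T}(2e^{-b\Delta})^M\le2^Me^{-bT/2}.$$
Thus $\limsup_{T\to\infty}\lambda_m^S(T)\le-b/2$ with $m=\max(24,2M)$.

*Assumption (A).* The variable $f=e_2-Re_1$ is unchanged by impulses, and so is $e_3$. Between impulses, the exact error equations are
$$\begin{aligned}
\dot e_1&=\sigma f+\sigma(R-1)e_1,\\
\dot f&=-(1+R\sigma)f-y_1e_3+[\,r-x_3-R-R\sigma(R-1)\,]e_1,\\
\dot e_3&=y_1f-be_3+(x_2+Ry_1)e_1.
\end{aligned}$$
On $(k\tau,(k+1)\tau]$ put
$$W=f^2+e_3^2+\Big(2-\frac{t-k\tau}{\tau}\Big)e_1^2.$$
This is comparable to $\|e\|^2$, uniformly in $\tau$, and does not increase at impulses. As long as $W\le W(0^+)+1$, the variable $y_1$ is bounded by a constant independent of $\tau$ and of the initial states allowed in (A). With $\alpha_0=\min(1,b)$, we then have
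$$\dot W\le-2\alpha_0(f^2+e_3^2)+C|e_1|\big(|f|+|e_3|+|e_1|\big)-e_1^2/\tau\le-\alpha_0W$$
for sufficiently small $\tau$. So $W$ never reaches $W(0^+)+1$ and decays exponentially. This proves (A). □

The next theorem shows that no rule does better in order for all driving trajectories.

***Theorem 4:*** Let $R$ be as in Theorem 3, and let the driving system rest at the origin. If a schedule makes $e=0$ Lyapunov stable, then $\liminf_{t\to\infty}N(t)/\ln t>0$.

***Proof:*** Let $\Psi(h,\zeta)$ be the propagator over $[0,h]$ of the matrix obtained from $A$ by replacing $r$ with $r-\zeta e^{-bt}$. Put $a(h,\zeta)=\Psi_{22}-R\Psi_{12}$, so that $a(h,0)=a(h)$. We first prove that
$$\frac1Z\int_0^Z\ln|a(h,\zeta)|\,d\zeta\ge\ln Z-C\qquad\text{for all }h\ge0\text{ and all small }Z>0. \tag{14}$$

The function $a(h)$ is a combination of $e^{\lambda_+h}$ and $e^{\lambda_-h}$, where $\lambda_+>0>\lambda_-$ are the eigenvalues of $A$. Hence $h_*$ is its only zero, and $a>0$ on $[0,h_*)$. Variation of constants gives
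$$\partial_\zeta a(h_*,0)=-\int_0^{h_*}a(h_*-s)e^{-bs}(e^{As})_{12}\,ds<0.$$
For $h$ near $h_*$ and small $\zeta$, therefore, $|\partial_\zeta a|$ is bounded below. It follows that $|a(h,\zeta)|\ge|\zeta-\zeta_*|/C$ on $[0,Z]$ for some $\zeta_*\in[0,Z]$, which gives (14).

For all other $h$ we have $|a(h)|\ge e^{\lambda_+h}/C$. Since $e^{-bt}$ is integrable, Gronwall's inequality gives $\|\Psi(h,\zeta)-e^{Ah}\|\le C\zeta e^{\lambda_+h}$. So $|a(h,\zeta)|$ is bounded below for small $\zeta$, and (14) holds again.

The local stable manifold of the origin contains the third axis and is transverse to the second. Near the origin, the distance from this manifold grows exponentially during free flight. Hence there is a small neighborhood $\mathcal U$ such that a free trajectory starting at $(0,y_2,y_3)\in\mathcal U$, with $y_2\neq0$, leaves $\mathcal U$ within time
$$C\big(1+\ln(1/|y_2|)\big). \tag{15}$$

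By stability, there is a small $\rho>0$ such that all driven solutions starting at $(0,s,\zeta)$, with $0\le s,\zeta\le\rho$, stay in $\mathcal U$. Put $t_0=0$. Let $Q_k(s,\zeta)$ be the second coordinate just after impulse $k$, with $Q_0=s$. For $s=0$ the solution is $(0,0,\zeta e^{-bt})$. Thus $Q_k(0,\zeta)=0$, and linearization along this solution gives
$$\partial_sQ_k(0,\zeta)=\prod_{j=1}^ka\big(t_j-t_{j-1},\,\zeta e^{-bt_{j-1}}\big).$$

Write $\Sigma_k=\sum_{j=0}^k(1+t_j)$. Average the logarithm of the absolute value over $\zeta\in(0,\rho)$ and apply (14) to each factor. We find a $\zeta$ for which
$$|\partial_sQ_k(0,\zeta)|\ge e^{-C_2\Sigma_k},$$
with $C_2$ independent of $k$. Since the solutions stay in $\mathcal U$, the second variational equation gives $|\partial_s^2Q_k|\le e^{C_2\Sigma_k}$ after enlarging $C_2$. We may also assume $e^{-2C_2}\le\rho$. Taylor's formula at $s=e^{-2C_2\Sigma_k}$ then yields
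$$|Q_k(s,\zeta)|\ge\tfrac12e^{-3C_2\Sigma_k}.$$

By (15), another impulse must occur, with $t_{k+1}-t_k\le C\Sigma_k$. Therefore $\Sigma_{k+1}\le(C+2)\Sigma_k$, and $t_k\le(C+2)^k$. The assertion follows. □

For comparison, Hayden *et al.* [2011] proved convergence at the classical parameters by inserting $x_1$ at intervals of about $0.000129$. They cite numerical convergence for intervals up to $0.175$. For $(30,50,3)$ and insertion of $x_2$, Chen *et al.* [2012] report the numerical limits $0.0925$ from their criterion, $0.25$ from an empirical choice of window, and $0.3075$ from the CLE. Each of these schemes sends a number of samples proportional to $t$.

Theorem 3 also sends one variable, now with the gain (12), and its average interval $t/N(t)$ grows at least like $t/\ln t$. This is consistent with the necessity of a negative CLE, since the limits computed from that condition concern equidistant instants.

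## 5. Conclusion

Allowing the impulsive instants to depend on the driving trajectory turns the SLLE condition into an exact criterion for the density of impulses needed for local exponential synchronization. Under rank conditions at a single point in the support of an ergodic measure, a constant rank-one matrix reduces this density to zero along almost every trajectory. For the Lorenz system, synchronization is global for every driving trajectory, and $\ln t$ is the optimal worst-case order for the gain used.

The results assume identical systems, exact samples and exact timing. The threshold for $R$ is not explicit. Impulses within a burst have spacing of order $1/R$, so the saving is in the total number of samples and not in the peak sampling rate.
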